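\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sd{{\mathbb S}^{d-1}}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\w{\omega}
\def\vp{\varphi}
\def\D{\Delta}
\def\i{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\Hom{\mathcal H}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Fractional moduli of smoothness in several variables]{Partial and linearized moduli of smoothness of fractional order in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which sets of directions and which finite families of averaged differences give a quantity equivalent to the modulus of smoothness of order $\b$ in $L_p(\R^d)$. For non-integer $\b$ and $0<p\le 1$, the total modulus is equivalent to the sum of the partial moduli, although this is false for every integer order $\b\ge2$. For non-integer $\b$, exactly $d+1$ one-sided directions, or $d+1$ averaged differences, are needed in $L_1$, and no finite number suffices in the uniform norm.
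\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. For $0<p<\infty$ we write $L_p=L_p(\R^d)$, and $L_\infty$ stands for the bounded uniformly continuous functions on $\R^d$. Put $p_1=\min(1,p)$. Throughout the paper, $\b\in\N\cup(1/p_1-1,\infty)$. This is the range in which the numbers $c_\nu=(-1)^\nu\binom{\b}{\nu}$ satisfy $\sum|c_\nu|^{p_1}<\infty$, so that the difference
$$
\D_u^\b f(x)=\sum_{\nu=0}^\infty c_\nu f(x+\nu u),\quad u\in\R^d,
$$
is bounded in $L_p$. The (total) modulus of smoothness is
\begin{equation}\label{mod}
\w_\b(f,h)_p=\sup_{|u|\le h}\|\D_u^\b f\|_p .
\end{equation}

The supremum in \eqref{mod} is hard to work with, and there are two classical ways to simplify it. One is to keep only some directions. For a non-empty set $E\subset\Sd$, let
\begin{equation}\label{dir}
\w_\b(f,h;E)_p=\sup\big\{\|\D_{\d\zeta}^\b f\|_p:\ \zeta\in E,\ 0<\d\le h\big\}.
\end{equation}
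The sets $E=\{e_j,-e_j\}$ give the partial moduli $\w_\b^{(j)}(f,h)_p$. The other way is to average. This leads to the integral modulus
\begin{equation}\label{int}
{\rm w}_\b(f,h)_p=\Big(h^{-d}\int_{|u|\le h}\|\D_u^\b f\|_p^{p_1}\dd u\Big)^{1/p_1}
\end{equation}
and, for $p\ge1$, to the linearized modulus
\begin{equation}\label{lin}
\widetilde\w_\b(f,h;w)_p=\sum_{j=1}^N\Big\|\int\D_{hu}^\b f(\cdot)\,w_j(u)\dd u\Big\|_p .
\end{equation}
Here $w=(w_1,\dots,w_N)$ is a family of probability densities supported in the unit ball.

Let us recall what is known about the equivalence of \eqref{dir}--\eqref{lin} to \eqref{mod}. For $\b\in\N$ and $1<p<\infty$, the total modulus is equivalent to the sum of the partial ones, by a theorem of M.~F.~Timan \cite{Ti}; see also \cite[Property~3]{KT}. For integer $\b\ge2$ this fails if $p=1$ or $p=\infty$. The reason is that pure derivatives do not control mixed ones in these norms (Ornstein \cite{Or}, de~Leeuw and Mirkil \cite{LM}).

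Linearized moduli are due to Trigub. In one variable, he proved that the difference of integer order averaged over $[0,h]$ is equivalent to the modulus. Kolomoitsev \cite{Ko} showed that this fails for certain non-integer orders, whereas the integral modulus is always equivalent to \eqref{mod}. In several variables, Trigub found that a single average of central differences over a ball measures a power of the Laplacian, and that a single linear mean does not capture the total modulus in the uniform norm; see \cite[\S3]{Tr}. The equivalence of \eqref{int} and \eqref{mod} is given in \cite[Property~6]{KT} for $\b\in\N$, and for fractional $\b$ if $1<p<\infty$ or $d=1$.

The aim of this paper is to settle these questions in several variables for all orders. One might expect fractional orders to inherit the failure of integer orders at $p\le1$. They do not. For $\b\notin\N$ and $0<p\le1$ we prove that
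$$
\w_\b(f,h)_p\asymp\sum_{j=1}^d\w_\b^{(j)}(f,h)_p .
$$
Thus Ornstein's obstruction disappears as soon as the order is not an integer. In the uniform norm, on the contrary, non-integer orders behave much worse than integer ones.

The mechanism is simple to describe. For $\b\notin\N$, the derivatives of order $\b$ in two opposite directions together control a function and its Hilbert transform, so Hardy spaces enter. For $p=1$ we need Uchiyama's characterization of $H^1$ by singular integrals \cite{Uc}. That theorem concerns smooth symbols, and ours are not smooth, so we give a direct proof of the required extension (Lemma~\ref{lemU}). For $p<1$ we need a Fubini-type property. Such properties go back to Strichartz \cite{Str}, and the version for Triebel--Lizorkin spaces in \cite[Theorem~4.4]{Tri2} requires $\b>d(1/p-1)$. We reach the whole range $\b>1/p-1$ by working with local polynomial approximation (Lemma~\ref{lemF}).

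Section~2 contains the statements, Section~3 the auxiliary results, and Section~4 the proofs of the theorems. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the function and the step, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $d,p,\b,E$, and $w$. An equivalence of moduli is always meant for all $f\in L_p$ and all $h>0$.

\section{Main results}

We begin with the partial moduli.

\begin{theorem}\label{th1}
Let $0<p\le\infty$. The equivalence
$$
\w_\b(f,h)_p\asymp\sum_{j=1}^d\w_\b^{(j)}(f,h)_p
$$
holds if and only if $\b=1$, or $1<p<\infty$, or $0<p\le1$ and $\b\notin\N$.
\end{theorem}

This is a special case of the following description of all sets of directions.

\begin{theorem}\label{th2}
Let $E\subset\Sd$. In each of the following cases, the stated condition is necessary and sufficient for $\w_\b(f,h;E)_p\asymp\w_\b(f,h)_p$.
\begin{itemize}
\item[$(i)$] If $1<p<\infty$: the set $E$ spans $\R^d$.
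\item[$(ii)$] If $\b\in\N$ and $p\in(0,1]\cup\{\infty\}$: no non-zero homogeneous polynomial of degree $\b$ vanishes on $E$.
\item[$(iii)$] If $\b\notin\N$ and $p=1$: the set $E$ is not contained in a closed hemisphere.
\item[$(iv)$] If $\b\notin\N$, $0<p<1$, and $E=-E$: the set $E$ spans $\R^d$.
\item[$(v)$] If $\b\notin\N$ and $p=\infty$: the set $E$ is dense in $\Sd$.
\end{itemize}
\end{theorem}

Assertion $(i)$, and assertion $(ii)$ for $p\ge1$, are essentially classical. The main content is in $(iii)$ and $(iv)$.

We turn to linearization. With the principal branch of the power, put
$$
\psi_j(\xi)=\int(1-e^{\i u\cdot\xi})^\b w_j(u)\dd u,\qquad
m_j(\xi)=\int(-\i u\cdot\xi)^\b w_j(u)\dd u .
$$
The function $\psi_j$ is the symbol of the $j$-th averaged difference, and $m_j$ is its principal part at the origin. Consider three conditions on a family $\M$ of homogeneous functions of degree $\b$:
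\begin{itemize}
\item[(C1)] for each $\xi\ne0$ there is $m\in\M$ with $m(\xi)\ne0$;
\item[(C2)] $\M$ spans the space of homogeneous polynomials of degree $\b$;
\item[(C3)] for each $\xi\neq0$, the complex numbers $m(\xi)$, $m\in\M$, do not all lie on one straight line through the origin.
\end{itemize}
We call $\M$ \emph{complete} if it satisfies the condition assigned to $(p,\b)$ as follows: (C1) for $1<p<\infty$; (C2) for $\b\in\N$ and $p\in(0,1]\cup\{\infty\}$; (C3) for $\b\notin\N$ and $p=1$.

\begin{theorem}\label{th3}
Let $1\le p\le\infty$ and $\b>0$. If $p=\infty$ and $\b\notin\N$, then the equivalence
\begin{equation}\label{eqlin}
\widetilde\w_\b(f,h;w)_p\asymp\w_\b(f,h)_p
\end{equation}
fails for every finite family $w$. In all other cases, \eqref{eqlin} holds if and only if $\psi_1,\dots,\psi_N$ have no common zero in $\R^d\setminus\{0\}$ and the family $\{m_1,\dots,m_N\}$ is complete.
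\end{theorem}

The condition on the zeros excludes the effect found in \cite{Ko}. Completeness determines how many averages are required.

\begin{corollary}\label{cor}
The least $N$ for which \eqref{eqlin} holds with some $w$ equals
$$
\begin{array}{c|cc}
 & \b\in\N & \b\notin\N\\ \hline
p=1 & \binom{\b+d-1}{d-1} & d+1\\[3pt]
p=\infty & \binom{\b+d-1}{d-1} & \infty
\end{array}
$$
\end{corollary}

Finally, the integral modulus has exactly one exceptional case, which has no counterpart in one variable.

\begin{theorem}\label{th4}
Let $0<p\le\infty$. Then ${\rm w}_\b(f,h)_p\asymp\w_\b(f,h)_p$ if and only if $p<\infty$ or $\b\in\N$.
\end{theorem}

\begin{remark}
Every equivalence asserted above also holds in $L_p(\T^d)$. This follows from Lemma~\ref{lemT} and the density of trigonometric polynomials.
\end{remark}

\begin{remark}
Theorem~\ref{th2} leaves one case aside: we do not describe the non-symmetric sets $E$ when $0<p<1$ and $\b\notin\N$.
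\end{remark}

\section{Auxiliary results}

\subsection{Properties of differences and moduli of smoothness}
Let $\B_\sigma^p$ be the set of bounded functions in $L_p$ with spectrum in $\{|\xi|<\sigma\}$, and let $\B^p=\bigcup_\sigma\B^p_\sigma$. For $p\le1$ we have $\B^p\subset L_1\cap L_2$. We write $m(D)$ for the Fourier multiplier operator with symbol $m$. The symbol of $\D_u^\b$ is $(1-e^{\i u\cdot\xi})^\b$. The derivative $D_u^\b$ is the operator with symbol
$$
(-\i u\cdot\xi)^\b=|u\cdot\xi|^\b e^{-\i\pi\b\,{\rm sign}(u\cdot\xi)/2}.
$$

We use the following facts, valid for $0<p\le\infty$. The first follows from $\D_u^r=\D_u^{r-\b}\D_u^\b$. For the others see Property~12, Section~2.1, and Property~6 in \cite{KT}, respectively.
\begin{itemize}
\item[$(a)$] $\|\D_u^\b f\|_p\lesssim\|f\|_p$, and $\|\D_u^rf\|_p\lesssim\|\D_u^\b f\|_p$ for integers $r>\b+1/p_1-1$.
\item[$(b)$] (Jackson inequality) $\inf_{g\in\B_1^p}\|f-g\|_p\lesssim\w_r(f,1)_p$ for $r\in\N$.
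\item[$(c)$] (Boas type inequality) $\|\D_{\d\zeta}^\b g\|_p\asymp\d^\b\|D_\zeta^\b g\|_p$ for $g\in\B_1^p$, $\zeta\in\Sd$, and $0<\d\le1$.
\item[$(d)$] ${\rm w}_r(f,h)_p\asymp\w_r(f,h)_p$ for $r\in\N$.
\end{itemize}

\begin{lemma}\label{lemJ}
If $E$ spans $\R^d$, then $\inf_{g\in\B_1^p}\|f-g\|_p\lesssim\w_\b(f,1;E)_p$.
\end{lemma}

\begin{proof}
Take a basis $\zeta_1,\dots,\zeta_d\in E$ and $r$ as in $(a)$. For $|u|\le1$ write $u=\sum t_j\zeta_j$, where $|t_j|\le C$. Then $\D_u^1$ is a sum of translates of the operators $\D^1_{t_j\zeta_j}$. Each term in the expansion of its $(dr)$-th power contains one of these operators at least $r$ times. For an integer order, changing the sign of the step does not change the norm of a difference. Also, a difference with step $nu$, $n\in\N$, is a finite sum of translates of the difference with step $u$. Hence
$$
\w_{dr}(f,1)_p\lesssim\w_r(f,1;E)_p\lesssim\w_\b(f,1;E)_p ,
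$$
and $(b)$ completes the proof.
\end{proof}

\subsection{Fourier multipliers and the Hardy space}
Fix a radial function $\vp\in C^\infty$, $\vp\ge0$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{k\in\Z}\vp(2^{-k}\xi)=1$ for $\xi\neq0$. We use the same letter in dimension one. For the real Hardy spaces $H^p$, $0<p\le1$, and $\alpha\ge0$, one has
\begin{equation}\label{LP}
\big\||D|^\alpha F\big\|_{H^p}\asymp\Big\|\Big(\sum_{k\in\Z}2^{2k\alpha}|\vp(2^{-k}D)F|^2\Big)^{1/2}\Big\|_p
\end{equation}
whenever $F,|D|^\alpha F\in L_2$; see \cite[5.2.3, 5.2.4]{Tri}.

Fix $0<\g<\min(1,\b)$. Let $A_\g$ be the Banach algebra of Fourier transforms $\widehat K$ with the norm $\int|K(x)|(1+|x|)^\g\dd x$. By the Wiener--L\'evy theorem for this algebra, an element of $\C\oplus A_\g$ is invertible if it has no zeros in $\R^d\cup\{\infty\}$.

Let $\Hom_\g$ consist of the functions $a$ that are homogeneous of degree $0$ and satisfy $\chi a\in A_\g$ for all $\chi\in C_c^\infty(\R^d\setminus\{0\})$. This class is closed under products, complex conjugation, and inversion of positive elements.

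If $v\in C_c^\infty(\R)$ equals $1$ near the origin, then the inverse Fourier transform of $(-\i t)^\b v(t)$ is $O((1+|s|)^{-1-\b})$. Convolving with it along a line, we see that $\chi(\xi)(-\i u\cdot\xi)^\b$ is bounded in $A_\g$ for $|u|\le1$, for any fixed $\chi\in C_c^\infty(\R^d)$. Consequently, the functions
\begin{equation}\label{mmu}
m_\mu(\xi)=\int(-\i u\cdot\xi)^\b\dd\mu(u),
\end{equation}
where $\mu$ is a probability measure on the closed unit ball, define bounded operators on each $\B_\sigma^p$, $p\ge1$. Moreover, $m_\mu(\xi)/|\xi|^\b\in\Hom_\g$ with uniform bounds, and $m_\mu(-\xi)=\overline{m_\mu(\xi)}$. From now on, $\M$ denotes a family of functions of the form \eqref{mmu}.

\begin{lemma}\label{lemK}
$(i)$ Let $\int K=0$, let $B=\int|K|(1+|x|)^\g\dd x+\|\nabla K\|_1$ be finite, and put $K_k=2^{kd}K(2^k\cdot)$. Then
$$
\Big\|\Big(\sum_{k\in\Z}|K_k*F|^2\Big)^{1/2}\Big\|_1\lesssim B\|F\|_{H^1}.
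$$

$(ii)$ If $a\in\Hom_\g$, then $a(D)$ is bounded in $H^1$ and in $L_p$, $1<p<\infty$, with norm $\lesssim\|\vp a\|_{A_\g}$.
\end{lemma}

\begin{proof}
We have $|\widehat K(\xi)|\lesssim B\min(|\xi|^\g,|\xi|^{-1})$, so $\sum_k|\widehat K(2^{-k}\xi)|\lesssim B$. Next,
$$
\sum_k\int_{|x|>2|z|}|K_k(x-z)-K_k(x)|\dd x\lesssim B\sum_k\min\big(2^k|z|,(2^k|z|)^{-\g}\big)\lesssim B .
$$
Thus $F\mapsto(K_k*F)_k$ and $F\mapsto\sum_kK_k*F$ are bounded in $L_2$ and satisfy H\"ormander's condition. So they are bounded in $L_p$, $1<p<\infty$, and from $H^1$ to $L_1$; see \cite[Chs.~I and III]{St}. This gives $(i)$. For $(ii)$, take $\widehat K=\vp a$ and recall that $a(D)$ commutes with the Riesz transforms.
\end{proof}

The next lemma is the main tool for $p=1$. For symbols that are $C^\infty$ off the origin, it is Uchiyama's theorem \cite{Uc}, and the necessity of its hypothesis is due to Janson \cite{Ja}. Our proof measures the defect in the triangle inequality along the heat flow. Related ideas appear in the work of Bourgain on analytic martingales \cite{Bo} and of Stolyarov on Sobolev embeddings \cite{Sto}.

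\begin{lemma}\label{lemU}
Let $a=(a_1,\dots,a_N)$, where $a_j\in\Hom_\g$ and $a_j(-\xi)=\overline{a_j(\xi)}$. Suppose that for each $\xi\ne0$ the numbers $a_j(\xi)$ do not all lie on one line through the origin. Then
$$
\|F\|_{H^1}\lesssim\sum_{j=1}^N\|a_j(D)F\|_1,\quad F\in H^1\cap L_2 .
$$
\end{lemma}

\begin{proof}
The operators $a_j(D)$ preserve real functions, so we may take $F$ real. Then $U=a(D)F$ has values in $\R^N$, and $\|U\|_{H^1}\lesssim\|F\|_{H^1}$ by Lemma~\ref{lemK}. Let $\widehat\Phi_t(\xi)=e^{-t|\xi|^2}$ and $U_k=\Phi_{4^{-k}}*U$.

\emph{1) Reconstruction of $F$.} For a unit vector $\theta\in\R^N$, let $\Pi_\theta z=z-(\theta\cdot z)\theta$, where the dot product is bilinear. The hypothesis says that $\Pi_\theta a(\xi)\ne0$ for all $\theta$ and all $\xi\ne0$. Define a $\C^N$-valued kernel by
$$
\widehat{K^\theta}(\xi)=\vp(\xi)e^{|\xi|^2}\,\frac{\overline{\Pi_\theta a(\xi)}}{|\Pi_\theta a(\xi)|^2}.
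$$
These kernels are uniformly bounded. Taking Fourier transforms, we see that for all $k$, $x$, and $\theta$
\begin{equation}\label{rec}
\vp(2^{-k}D)F(x)=\int K^\theta(y)\cdot\Pi_\theta U_k(x-2^{-k}y)\dd y .
\end{equation}

The kernels have a common majorant $K^*$ with
\begin{equation}\label{maj}
\int K^*(y)(1+|y|)^\g\dd y<\infty .
\end{equation}
Indeed, take $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\vp$. The element $1-\chi+\chi(|a|^2-|\theta\cdot a|^2)$ of $\C\oplus A_\g$ is a polynomial in $\theta$, and it is invertible for $|\theta|=1$. Hence $\theta\mapsto\widehat{K^\theta}$ extends to a real analytic map from a neighbourhood of the unit sphere to $A_\g^N$. Near each $\theta_0$ we therefore have $K^\theta=\sum_\alpha(\theta-\theta_0)^\alpha K_\alpha$, where $\sum_\alpha\rho^{|\alpha|}\|\widehat K_\alpha\|_{A_\g}<\infty$ for some $\rho>0$. The function $\sum_\alpha\rho^{|\alpha|}|K_\alpha|$ is a majorant for $|\theta-\theta_0|\le\rho$. Compactness of the sphere gives \eqref{maj}.

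\emph{2) The defect.} We have $U_{k-1}(x)=\int U_k(x-2^{-k}y)\Phi_3(y)\dd y$. Put
$$
W_k(x)=\int|U_k(x-2^{-k}y)|\Phi_3(y)\dd y,\qquad\Lambda_k=W_k-|U_{k-1}|\ge0 .
$$
Since $\int\Lambda_k=\|U_k\|_1-\|U_{k-1}\|_1$, we get
\begin{equation}\label{tel}
\sum_{k\in\Z}\int\Lambda_k\le\|U\|_1 .
\end{equation}
The function $W=\sup_kW_k$ is dominated by a constant times the tangential maximal function $\sup_{k,y}(1+|y|)^{-d-1}|U_k(x-2^{-k}y)|$. Hence, by \cite[Ch.~III, \S1]{St},
\begin{equation}\label{max}
\|W\|_1\lesssim\|U\|_{H^1}\lesssim\|F\|_{H^1}.
\end{equation}

Given $k$ and $x$, choose a unit vector $\theta$ with $U_{k-1}(x)=|U_{k-1}(x)|\theta$. Then $\Lambda_k(x)$ is the $\Phi_3$-mean of $|z|-\theta\cdot z$ at $z=U_k(x-2^{-k}y)$. For $z\in\R^N$ we have $|\Pi_\theta z|^2\le2|z|(|z|-\theta\cdot z)$. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{near}
\int|\Pi_\theta U_k(x-2^{-k}y)|\Phi_3(y)\dd y\le\big(2W(x)\Lambda_k(x)\big)^{1/2}.
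\end{equation}
Moreover, $\Pi_\theta U_{k-1}(x)=0$, so
\begin{equation}\label{far}
|\Pi_\theta U_k(x-2^{-k}y)|\le|U_k(x-2^{-k}y)-U_{k-1}(x)|=|L^y_k*U(x)|,
\end{equation}
where $L^y=\Phi_1(\cdot-y)-\Phi_4$ and $L_k^y=2^{kd}L^y(2^k\cdot)$. The kernel $L^y$ satisfies the assumptions of Lemma~\ref{lemK}$(i)$ with $B\lesssim(1+|y|)^\g$.

\emph{3) Conclusion.} Apply \eqref{rec} with this $\theta$. Use \eqref{near} for $|y|\le R$ and \eqref{far} for $|y|>R$:
$$
|\vp(2^{-k}D)F(x)|\le C_R\big(W(x)\Lambda_k(x)\big)^{1/2}+\int_{|y|>R}K^*(y)|L_k^y*U(x)|\dd y .
$$
Take the $\ell_2$-norm in $k$ and integrate in $x$. By \eqref{LP}, \eqref{tel}, \eqref{max}, and Lemma~\ref{lemK}$(i)$,
$$
\|F\|_{H^1}\le C_R'\|F\|_{H^1}^{1/2}\|U\|_1^{1/2}+C\|F\|_{H^1}\int_{|y|>R}K^*(y)(1+|y|)^\g\dd y ,
$$
where $C$ does not depend on $R$. By \eqref{maj}, the last term is at most $\frac12\|F\|_{H^1}$ for large $R$. The lemma follows.
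\end{proof}

\subsection{Inequalities for fractional derivatives}
In the next two lemmas, the constants do not depend on the exponential type of $g$.

\begin{lemma}\label{lemS}
If $\M$ is complete, then there are $m_1,\dots,m_N\in\M$ such that
\begin{equation}\label{der}
\sup_{\eta\in\Sd}\|D_\eta^\b g\|_p\lesssim\sum_{j=1}^N\|m_j(D)g\|_p,\quad g\in\B^p .
\end{equation}
\end{lemma}

\begin{proof}
By compactness of $\Sd$, or by linear algebra in the case (C2), the family $\M$ has a finite complete subfamily $m_1,\dots,m_N$. Under (C2), each $D_\eta^\b$ is a linear combination of the $m_j(D)$ with bounded coefficients.

Under (C1), we have $(-\i\eta\cdot\xi)^\b=\sum_jb_jm_j$ with $b_j=(-\i\eta\cdot\xi)^\b\,\overline{m_j}/\sum_i|m_i|^2$. The functions $b_j$ belong to $\Hom_\g$ uniformly in $\eta$, and Lemma~\ref{lemK}$(ii)$ applies.

Under (C3), put $F=|D|^\b g$. Then $F\in H^1\cap L_2$, because $\|\vp(2^{-k}D)F\|_1\lesssim2^{k\b}\|g\|_1$ and these terms vanish for large $k$. Lemma~\ref{lemK}$(ii)$ gives $\|D_\eta^\b g\|_1\lesssim\|F\|_{H^1}$. It remains to apply Lemma~\ref{lemU} with $a_j=m_j/|\xi|^\b$.
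\end{proof}

The following lemma is the main tool for $p<1$. The use of local polynomial approximation with a small exponent is in the spirit of Storozhenko and Oswald \cite{SO} and of Hedberg and Netrusov \cite{HN}.

\begin{lemma}\label{lemF}
Let $0<p<1$, $\b>1/p-1$, $\b\notin\N$, and let $\zeta_1,\dots,\zeta_d$ be a basis of $\R^d$. Then
$$
\sup_{\eta\in\Sd}\|D_\eta^\b g\|_p\lesssim\sum_{j=1}^d\big(\|D_{\zeta_j}^\b g\|_p+\|D_{-\zeta_j}^\b g\|_p\big),\quad g\in\B^p .
$$
\end{lemma}

\begin{proof}
After a linear change of variables, $\zeta_j=e_j$. Denote the right-hand side by $X$. Fix an integer $r>\b$ and a number $s\in(0,p)$ with $\b>1/s-1$. For a sequence of functions on $\R$ or on $\R^d$, put
$$
\mathcal N(F_k)=\Big\|\Big(\sum_{k\in\Z}2^{2k\b}|F_k|^2\Big)^{1/2}\Big\|_p .
$$
Let $M_sF=(M|F|^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator, and let $M_s^{(j)}$ be the same operator acting in the variable $x_j$. The Fefferman--Stein inequality \cite[Ch.~II]{St} gives $\mathcal N(M_sF_k)\lesssim\mathcal N(F_k)$, and likewise for $M_s^{(j)}$.

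\emph{1) One variable.} Let $G\in\B^p(\R)$ and $G_l=\vp(2^{-l}D)G$. We claim that
\begin{equation}\label{1d}
\|D_{1}^\b G\|_p+\|D_{-1}^\b G\|_p\asymp\mathcal N(G_l).
\end{equation}
Define $F_\pm$ by $\widehat F_\pm(t)=|t|^\b\mathbf 1_{\{\pm t>0\}}\widehat G(t)$. Since $\sin\pi\b\ne0$, the pairs $(F_+,F_-)$ and $(D_1^\b G,D_{-1}^\b G)$ are related by an invertible matrix. So the left-hand side of \eqref{1d} is equivalent to $\|F_+\|_p+\|F_-\|_p$, and it is finite by $(a)$ and $(c)$.

The functions $F_+$ and $\overline{F_-}$ lie in $L_p$ and in the analytic Hardy space $H^2$. By Smirnov's theorem they lie in the analytic Hardy space $H^p$, whence $\|F_\pm\|_p\asymp\|F_\pm\|_{H^p}$; see \cite[Ch.~II]{Ga}. The Hilbert transform is bounded in $H^p$, so the sum of these two quasi-norms is equivalent to $\|F_++F_-\|_{H^p}$. Now \eqref{1d} follows from \eqref{LP}.

\emph{2) Local approximation.} Put $g_{j,l}=\vp(2^{-l}D_j)g$, where the multiplier acts in $x_j$, and
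$$
y_k=\sum_{j=1}^d\sum_{l\in\Z}\min(1,2^{(l-k)r})M_s^{(j)}g_{j,l},\qquad z_k=M_sy_k .
$$
Note that $y_{k+1}\le y_k$. Since $0<\b<r$, Young's inequality for sequences applies. Together with \eqref{1d} on almost every line parallel to an axis, it gives
\begin{equation}\label{zk}
\mathcal N(z_k)\lesssim\mathcal N(y_k)\lesssim\sum_j\mathcal N\big((g_{j,l})_l\big)\lesssim X .
\end{equation}

Let $Q$ be a cube of side $2^{3-k}$ with edges parallel to the axes. Let $P_Q$ be a best $L_s(Q)$-approximant to $g$ among polynomials of degree less than $r$ in each variable. We show that
\begin{equation}\label{wh}
\int_Q|g-P_Q|^s\lesssim\int_Qy_k^s .
\end{equation}
Let $T_j$ be the Taylor polynomial of degree $r-1$, in the variable $x_j$, of $\sum_{l\le k}g_{j,l}$, taken at the $j$-th coordinate of the centre of $Q$. Peetre's maximal inequality \cite[1.3.1]{Tri} gives
$$
|\partial_j^rg_{j,l}(x+te_j)|\lesssim2^{lr}M_s^{(j)}g_{j,l}(x),\quad|t|\le2^{3-l}.
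$$
Since $g=\sum_lg_{j,l}$ and $|g_{j,l}|\le M_s^{(j)}g_{j,l}$, it follows that $|g-T_j|\lesssim y_k$ on $Q$.

Divide the $j$-th edge of $Q$ into $2r$ equal parts. In every second part choose a node uniformly at random, all choices being independent. Let $I_j$ be Lagrange interpolation in $x_j$ at these $r$ nodes. The fundamental polynomials are uniformly bounded and $s<1$, so $\mathbb E\int_Q|I_jF|^s\lesssim\int_Q|F|^s$ for every fixed $F$. As $I_jT_j=T_j$, we have
$$
g-I_1\cdots I_dg=\sum_{j=1}^dI_1\cdots I_{j-1}({\rm Id}-I_j)(g-T_j).
$$
By independence, the expectation of $\int_Q|g-I_1\cdots I_dg|^s$ is $\lesssim\sum_j\int_Q|g-T_j|^s$. This proves \eqref{wh}.

\emph{3) A decomposition of $g$.} Take a non-negative $\vartheta\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. Put $\vartheta_{k,n}(x)=\vartheta(2^kx-n)$. Let $P_{k,n}=P_Q$ for the cube $Q=Q_{k,n}$ with centre $2^{-k}n$ and side $2^{3-k}$. Set
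$$
S_k=\sum_{n\in\Z^d}\vartheta_{k,n}P_{k,n},\qquad b_k=S_{k+1}-S_k .
$$
All quasi-norms on our space of polynomials are equivalent. Comparing $P_{k,n}$ with zero and with a constant, we get $\|S_k\|_\infty\lesssim2^{kd/p}\|g\|_p$ and $\|S_k-g\|_\infty\lesssim2^{-k}\|\nabla g\|_\infty$. Thus $g=\sum_{k\in\Z}b_k$ uniformly. Next,
$$
b_k=\sum_{n,n'}\vartheta_{k,n}\vartheta_{k+1,n'}(P_{k+1,n'}-P_{k,n}).
$$
If $x'$ lies in the supports of both $\vartheta_{k,n}$ and $\vartheta_{k+1,n'}$, then $Q_{k,n}\cap Q_{k+1,n'}$ contains the cube with centre $x'$ and side $2^{1-k}$. If also $|x-x'|\le2^{-k}$, then by \eqref{wh} the $L_s$-mean of $P_{k+1,n'}-P_{k,n}$ over this cube is $\lesssim z_k(x)$. Using the equivalence of quasi-norms again, we obtain
\begin{equation}\label{bk}
|\partial^\alpha b_k(x')|\lesssim2^{k|\alpha|}z_k(x),\quad|\alpha|\le r,\quad|x-x'|\le2^{-k}.
\end{equation}

\emph{4) An arbitrary direction.} Fix a line parallel to $\eta$ on which $g$ is $p$-integrable. Denote by $G$, $B_k$, and $Z_k$ the restrictions of $g$, $b_k$, and $z_k$ to this line. For a dyadic interval $J$ of length $2^{-k}$, put $\lambda_J=\inf_JZ_k$. By \eqref{bk}, we have $|B_k|+2^{-kr}|B_k^{(r)}|\lesssim\lambda_J$ on $J$. For $\rho\ge2^{-k}$, summing over the intervals $J$ that meet $[t-\rho,t+\rho]$, we get
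$$
\sum\lambda_J\le\Big(\sum\lambda_J^s\Big)^{1/s}\lesssim(2^k\rho)^{1/s}M_sZ_k(t).
$$
Hence
\begin{align*}
\int_{t-\rho}^{t+\rho}|B_k|&\lesssim2^{-k}(2^k\rho)^{1/s}M_sZ_k(t),\\
|B_k^{(r)}(\tau)|&\lesssim2^{kr}(1+2^k|t-\tau|)^{1/s}M_sZ_k(t).
\end{align*}
The kernel of $\vp(2^{-l}D)$ decays rapidly at the scale $2^{-l}$. For $l<k$, we use the first estimate with $\rho=2^{i-l}$, $i\ge0$. For $l\ge k$, we integrate by parts $r$ times and use the second. The result is
$$
|\vp(2^{-l}D)B_k|\lesssim M_sZ_k\cdot
\begin{cases}
2^{(k-l)(1/s-1)},&l<k,\\
2^{(k-l)r},&l\ge k.
\end{cases}
$$
Therefore, with $\e=\min(r-\b,\b-1/s+1)>0$,
$$
2^{l\b}|G_l|\lesssim\sum_k2^{-\e|k-l|}\,2^{k\b}M_sZ_k .
$$
By \eqref{1d}, we get $\|D_1^\b G\|_p\lesssim\mathcal N(M_sZ_k)\lesssim\mathcal N(Z_k)$. Integrating the $p$-th powers over the lines parallel to $\eta$, we obtain $\|D_\eta^\b g\|_p\lesssim\mathcal N(z_k)$. By \eqref{zk}, this is $\lesssim X$.
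\end{proof}

\subsection{Test functions}
For a trigonometric polynomial $T=\sum a_\lambda e^{\i\lambda\cdot x}$ with arbitrary real frequencies, let $\langle T\rangle_p^p$ be the mean value of $|T|^p$ over $\R^d$. Let $\langle T\rangle_\infty=\|T\|_\infty$.

\begin{lemma}\label{lemT}
If one of the moduli \eqref{dir}--\eqref{lin} is equivalent to \eqref{mod} in $L_p$, then the same equivalence holds for trigonometric polynomials with $\langle\cdot\rangle_p$ in place of $\|\cdot\|_p$.
\end{lemma}

\begin{proof}
Only $p<\infty$ needs a proof. Let $\mathbf 1_R$ be the indicator function of the ball $\{|x|\le R\}$. For $|u|\le h$,
$$
\|\D_u^\b(T\mathbf 1_R)-\mathbf 1_R\D_u^\b T\|_p^{p_1}\le C(T)R^{dp_1/p}\sum_\nu|c_\nu|^{p_1}\min(1,\nu h/R)^{p_1/p},
$$
and the last sum tends to zero as $R\to\infty$. The polynomials $\D_u^\b T$ form a bounded set in a finite-dimensional space, so their mean values over balls converge uniformly in $u$. It remains to apply the equivalence to $T\mathbf 1_R$, divide by $\|\mathbf 1_R\|_p$, and let $R\to\infty$.
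\end{proof}

\begin{lemma}\label{lemI}
Let $g\in C_c^\infty(\R^d)$ and $f_n(x)=\sum_{k=1}^n2^{-k\b}g(2^kx)$. Then, uniformly in the functions $m$ of the form \eqref{mmu},
\begin{equation}\label{lac}
\|m(D)f_n\|_\infty=n|m(D)g(0)|+O(1),\quad n\to\infty .
\end{equation}
If $\b\notin\N$, then for every $\Omega\in C^\infty(\Sd)$ there is $g\in C_c^\infty(\R^d)$ with $D_\zeta^\b g(0)=\Omega(\zeta)$ for all $\zeta\in\Sd$.
\end{lemma}

\begin{proof}
As $\d\to0$, we have $\d^{-\b}\D_{\d\zeta}^\b g\to D_\zeta^\b g$ uniformly in $x$ and $\zeta$. For $\b\notin\N$ we have $c_\nu\sim\nu^{-1-\b}/\Gamma(-\b)$. Hence, for $x$ outside the support of $g$,
\begin{equation}\label{ray}
D_\zeta^\b g(x)=\frac1{\Gamma(-\b)}\int_0^\infty g(x+t\zeta)\,t^{-1-\b}\dd t .
\end{equation}
It follows that $H=m(D)g$ satisfies $|H(x)|\lesssim|x|^{-1}$; for $\b\in\N$ this is obvious. Also, $|H(x)-H(0)|\lesssim|x|$. Both bounds are uniform in $m$. Since $m(D)f_n(x)=\sum_{k=1}^nH(2^kx)$, we get \eqref{lac} by splitting the sum at $2^k|x|=1$.

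For the second assertion, take $g(x)=\Omega(x/|x|)\kappa(|x|)$ with a suitably normalized $\kappa\in C_c^\infty(0,\infty)$, and use \eqref{ray}.
\end{proof}

Put $\M_E=\{(-\i\zeta\cdot\xi)^\b:\zeta\in E\}$ and $\M_w=\{m_1,\dots,m_N\}$.

\begin{lemma}\label{lemN}
Suppose that \eqref{dir} is equivalent to \eqref{mod} and $\M=\M_E$, or that $p\ge1$, \eqref{lin} is equivalent to \eqref{mod}, and $\M=\M_w$. Then:
\begin{itemize}
\item[$(i)$] $\M$ satisfies {\rm(C1)};
\item[$(ii)$] if $\b\in\N$ and $p\in(0,1]\cup\{\infty\}$, then $\M$ satisfies {\rm(C2)};
\item[$(iii)$] if $\b\notin\N$ and $p=1$, then $\M$ satisfies {\rm(C3)};
\item[$(iv)$] if $p=\infty$, then $\sup_{\eta\in\Sd}|D_\eta^\b g(0)|\lesssim\sup_{m\in\M}|m(D)g(0)|$ for all $g\in C_c^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lemT}, divide by $h^\b$, and let $h\to0$. For all trigonometric polynomials, this gives
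\begin{equation}\label{nec}
\sup_{\eta\in\Sd}\langle D_\eta^\b T\rangle_p\lesssim\sup_{m\in\M}\langle m(D)T\rangle_p .
\end{equation}
The same limit gives \eqref{nec} with the norm $\|\cdot\|_p$ for functions in $C_c^\infty$, provided that $p=\infty$, or $p=1$ and $\b\in\N$. Now $(i)$ follows by taking $T=e^{\i\xi\cdot x}$, and $(iv)$ follows from \eqref{lac}.

\emph{The proof of $(ii)$.} Suppose that (C2) fails. By duality, there is a homogeneous polynomial $P\ne0$ of degree $\b$ with $m(D)P=0$ for all $m\in\M$. Since $D_\eta^\b P=(-1)^\b\b!\,P(\eta)$, we can fix $\eta$ with $D_\eta^\b P\neq0$. In particular, $D^\b_\eta$ is not in the span of the operators $m(D)$.

For $p=\infty$, a function $g$ that coincides with $P$ near the origin contradicts $(iv)$.

For $p=1$ we use Ornstein's theorem \cite{Or}. It states that if $L,L_1,\dots,L_n$ are homogeneous differential operators of the same order with constant coefficients, and $\|Lg\|_1\lesssim\sum\|L_jg\|_1$ on $C_c^\infty$, then $L$ is a linear combination of the $L_j$. Applying it to $L=D_\eta^\b$ and a basis of the span of the operators $m(D)$, we get a contradiction.

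For $p<1$, write $P(x)=\sum_i\alpha_i(k_i\cdot x)^\b/\b!$ with finitely many vectors $k_i\ne0$. Let $F_n$ be the Fej\'er kernel with mean value $1$; then $\langle F_n\rangle_p\to0$. Choose a trigonometric polynomial $G_n$ with $G_n^{(\b)}=1-F_n$, and put $T_n(x)=\sum_i\alpha_iG_n(k_i\cdot x)$. For a homogeneous differential operator $L(\nabla)$ of order $\b$,
$$
L(\nabla)T_n=L(\nabla)P-\sum_i\alpha_iL(k_i)F_n(k_i\cdot x).
$$
So the right-hand side of \eqref{nec} tends to zero for $T=T_n$, while the left-hand side does not.

\emph{The proof of $(iii)$.} Suppose that $|\xi|=1$ and $m(\xi)\in c\,\R$ for all $m\in\M$, where $|c|=1$. Let $S$ be the multiplier on $\T$ that equals $c|k|^\b$ for $k\ge0$ and $\bar c|k|^\b$ for $k<0$. If $T(x)=G(\xi\cdot x)$, where $G$ is a trigonometric polynomial on $\T$, then $m(D)T=\lambda_m(SG)(\xi\cdot x)$ with bounded real $\lambda_m$. Thus \eqref{nec} with $\eta=\pm\xi$ gives
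$$
\|D_1^\b G\|_{L_1(\T)}+\|D_{-1}^\b G\|_{L_1(\T)}\lesssim\|SG\|_{L_1(\T)}.
$$
Since $\b\notin\N$, the positive-frequency part of $SG$ is a fixed linear combination of $D_1^\b G$ and $D_{-1}^\b G$. But $SG$ is an arbitrary polynomial with zero mean. Hence the Riesz projection would be bounded in $L_1(\T)$, which is false.
\end{proof}

\section{Proofs of the main results}

All our moduli scale in the same way under dilations, so it suffices to prove equivalences for $h=1$. Each of \eqref{dir}--\eqref{lin} is clearly $\lesssim\w_\b(f,h)_p$.

\begin{proof}[Proof of Theorem~\ref{th2}]
We first translate the conditions. The family $\M_E$ satisfies (C1) if and only if $E$ spans $\R^d$. Since $(\zeta\cdot\nabla)^\b P=\b!\,P(\zeta)$ for homogeneous polynomials $P$ of degree $\b$, it satisfies (C2) if and only if the condition in $(ii)$ holds. For $\b\notin\N$, the numbers $e^{\pm\i\pi\b/2}$ are linearly independent over $\R$. So (C3) means that, for each $\xi\ne0$, the function $\zeta\cdot\xi$ takes both signs on $E$. This is the condition in $(iii)$.

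\emph{Necessity.} In the cases $(i)$--$(iv)$, it follows from Lemma~\ref{lemN}$(i)$--$(iii)$. In the case $(v)$, Lemmas~\ref{lemN}$(iv)$ and \ref{lemI} give $\max|\Omega|\lesssim\sup_E|\Omega|$ for all $\Omega\in C^\infty(\Sd)$. Hence $E$ is dense.

\emph{Sufficiency.} In the case $(v)$, it follows from the continuity of $u\mapsto\|\D_u^\b f\|_\infty$. In the other cases, Lemma~\ref{lemS} or Lemma~\ref{lemF} provides a finite set $E_0\subset E$ such that
\begin{equation}\label{E0}
\sup_{\eta\in\Sd}\|D_\eta^\b g\|_p\lesssim\max_{\zeta\in E_0}\|D_\zeta^\b g\|_p,\quad g\in\B^p .
\end{equation}
For $g\in\B_1^p$ and $1/2\le\d\le1$, we obtain from $(a)$, $(c)$, and \eqref{E0}
\begin{equation}\label{red}
\begin{split}
\w_\b(f,1)_p&\lesssim\|f-g\|_p+\sup_{\eta\in\Sd}\|D_\eta^\b g\|_p\\
&\lesssim\|f-g\|_p+\max_{\zeta\in E_0}\|\D_{\d\zeta}^\b g\|_p\\
&\lesssim\|f-g\|_p+\max_{\zeta\in E_0}\|\D_{\d\zeta}^\b f\|_p .
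\end{split}
\end{equation}
In each of these cases $E$ spans $\R^d$. So we may take the infimum over $g$ and apply Lemma~\ref{lemJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Apply Theorem~\ref{th2} to $E=\{\pm e_1,\dots,\pm e_d\}$. This set is symmetric, spans $\R^d$, lies in no closed hemisphere, and is not dense. No non-zero linear form vanishes on it. For integer $\b\ge2$, the polynomial $x_1^{\b-1}x_2$ does vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $p=\infty$ and $\b\notin\N$. Since $d\ge2$, the space $C^\infty(\Sd)$ is infinite-dimensional. So there is $\Omega\ne0$ in it with $\int\Omega(u/|u|)|u|^\b w_j(u)\dd u=0$ for all $j$. For the corresponding function $g$ from Lemma~\ref{lemI}, we have $m_j(D)g(0)=0$ for all $j$. By Lemma~\ref{lemN}$(iv)$, the equivalence \eqref{eqlin} fails.

In the other cases, completeness is necessary by Lemma~\ref{lemN}. If $\xi\ne0$ is a common zero of the $\psi_j$, then $T=e^{\i\xi\cdot x}$ contradicts Lemma~\ref{lemT}.

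Conversely, suppose that both conditions hold. Take $v\in C_c^\infty(\R^d)$ with $v\ge0$, $v(\xi)=1$ for $|\xi|\le1/2$, and $v(\xi)=0$ for $|\xi|\ge1$. Put $g=v(D/\e)f$, where $\e<1/2$ will be chosen below.

For $|t|<2\pi$ we have $(1-e^{\i t})^\b=(-\i t)^\b\rho(t)$, where $\rho$ is smooth and $\rho(0)=1$. After multiplication by a smooth cutoff at the scale $\e$, the function $\rho(|u|t)-1$ is the Fourier transform of a function with $L_1(\R)$-norm $O(\e)$, uniformly for $|u|\le1$. Hence $\|\D_u^\b g-D_u^\b g\|_p\le C\e\|D_u^\b g\|_p$. Averaging in $u$ and using \eqref{der}, we get
$$
\sup_{\eta\in\Sd}\|D_\eta^\b g\|_p\le C\sum_j\|\psi_j(D)g\|_p+C\e\sup_{\eta\in\Sd}\|D_\eta^\b g\|_p ,
$$
with $C$ independent of $\e$. Fix $\e$ with $C\e\le1/2$. Since the supremum is finite, $(c)$ gives
\begin{equation}\label{low}
\w_\b(g,1)_p\lesssim\sum_j\|\psi_j(D)g\|_p\lesssim\sum_j\|\psi_j(D)f\|_p=\widetilde\w_\b(f,1;w)_p .
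\end{equation}

Next, $\psi_j(\xi)=1+\sum_{\nu\ge1}c_\nu\widehat w_j(-\nu\xi)$ belongs to $1+A$, where $A$ is the algebra of Fourier transforms of integrable functions. The function $q(\xi)=\sum_j|\psi_j(\xi)|^2+v(2\xi/\e)$ has no zeros in $\R^d\cup\{\infty\}$. By Wiener's theorem, $1/q\in\C\oplus A$. Moreover,
$$
1-v(\xi/\e)=\sum_j\frac{(1-v(\xi/\e))\overline{\psi_j(\xi)}}{q(\xi)}\,\psi_j(\xi).
$$
Thus $\|f-g\|_p\lesssim\widetilde\w_\b(f,1;w)_p$. Together with \eqref{low} and $(a)$, this proves \eqref{eqlin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $p=\infty$, $\b\notin\N$ is contained in Theorem~\ref{th3}. For $\b\in\N$, the lower bound follows from (C2), since the binomial coefficient is the dimension of the space of homogeneous polynomials of degree $\b$.

Let $p=1$ and $\b\notin\N$. Then $\Re m_j(\xi)=\cos(\pi\b/2)\int|u\cdot\xi|^\b w_j(u)\dd u\ne0$ on $\Sd$. So the functions $\tau_j=\Im m_j/\Re m_j$ are continuous and odd. If $N\le d$, the Borsuk--Ulam theorem gives a point of $\Sd$ at which $\tau_1=\dots=\tau_N$. This contradicts (C3).

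It remains to construct $w$ with the stated number $N$ of elements. Choose $E=\{\zeta_1,\dots,\zeta_N\}$ with $\M_E$ complete. For $\b\notin\N$, the vertices of a regular simplex will do. Let $w_j$ be smooth densities concentrated near $\zeta_j/2$. Completeness of a finite family is stable under small perturbations, so $\M_w$ is complete. If $\b=1$, then $\Re\psi_j>0$ off the origin, and we are done.

Otherwise $N>d$. We have $\psi_j=m_j+O(|\xi|^{\b+1})$ near the origin, and $\psi_j\to1$ at infinity. Hence $\max_j|\psi_j(\xi)|\ge c\min(1,|\xi|^\b)$ outside some compact annulus $\mathcal A\subset\R^d\setminus\{0\}$. Let $w_0$ be a smooth compactly supported density, dilated so much that its symbol $\psi_0$ has no zeros on $\mathcal A$. Note that $|\psi_0(\xi)|\lesssim\min(1,|\xi|^\b)$.

Replace $w_j$ by $(w_j+t_jw_0)/(1+t_j)$ with small $t_j>0$. Completeness is preserved, and there are no common zeros outside $\mathcal A\cup\{0\}$. A common zero $\xi\in\mathcal A$ would force $t_j=-\Re(\psi_j/\psi_0)(\xi)$ for all $j$. The functions $\psi_0,\dots,\psi_N$ are smooth off the origin and $N>d$, so such vectors $t$ form a null set in $\R^N$. Choose $t$ outside this set. A common dilation of the densities then moves their supports into the unit ball without affecting the two conditions of Theorem~\ref{th3}.
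\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $p<\infty$ or $\b\in\N$. By Lemmas~\ref{lemS} and \ref{lemF}, some finite set $E_0$ satisfies \eqref{E0}. Every rotation of $E_0$ then satisfies \eqref{E0}, and hence \eqref{red}, with the same constant. Raise \eqref{red} to the power $p_1$, and average over all rotations and over $\d\in[1/2,1]$. We get
$$
\w_\b(f,1)_p\lesssim\inf_{g\in\B_1^p}\|f-g\|_p+{\rm w}_\b(f,1)_p .
$$
For a large integer $r$, properties $(b)$, $(d)$, and $(a)$ show that the infimum is $\lesssim{\rm w}_r(f,1)_p\lesssim{\rm w}_\b(f,1)_p$.

Now let $p=\infty$ and $\b\notin\N$, and suppose that the equivalence holds. Letting $h\to0$, we obtain
$$
\sup_{\eta\in\Sd}\|D_\eta^\b f\|_\infty\lesssim\int_{\Sd}\|D_\zeta^\b f\|_\infty\dd\zeta,\quad f\in C_c^\infty .
$$
Apply this to the functions $f_n$ of Lemma~\ref{lemI}, divide by $n$, and let $n\to\infty$. It follows that $\max|\Omega|\lesssim\int_{\Sd}|\Omega|$ for all $\Omega\in C^\infty(\Sd)$. This is false for $d\ge2$.
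\end{proof}

\end{document}
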